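# The Optimal Bond Dimension for Macroproperties in Quench Dynamics of 1D Ising Models

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the bond dimension that a matrix product state (MPS) needs to reproduce the macroproperties of a quenched spin chain, defined as the reduced states of all windows of $\ell$ consecutive spins. For the transverse field Ising chain quenched from a polarized state to its critical point, we prove that the optimum at any fixed error is $\exp[\mathcal S(\ell,t)/2+o(\ell)]$, uniformly in the time $t$, where $\mathcal S$ is the entropy of a window. It therefore saturates at $\exp[(\ln2-\frac12)\ell+o(\ell)]$, while the cost of the microstate grows exponentially in $t$. At fixed $\ell$, a bond dimension polynomial in the inverse error suffices at all times. For purified MPS we find the full entanglement barrier, whose height tends to $\ell/2\pi$ at small error. The half-entropy law also holds for ergodic thermal states of nonintegrable chains, including power-law Ising models with any exponent $\alpha>1$.

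## I. Introduction

A quantum simulator is usually asked for a few local expectation values. After a quench, a faithful MPS for the whole wave function needs a bond dimension exponential in time, but the local values may be much cheaper. Mitra *et al.* [1] described this as the difference between microstates and macroproperties, and asked for the smallest bond dimension that yields the latter. They gave numerical evidence that strongly truncated MPS capture the order parameters of a long-range Ising chain. For the nearest-neighbor chain quenched to criticality, however, the correlation length stayed accurate only as long as the full state did. This required doubling the bond dimension in each unit of time.

The known rigorous answers are upper bounds. After a quench from a product state with finite-range interactions, every window of $\ell$ spins can be reproduced within error $\epsilon$ using

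$$\chi\le\min\left\{e^{O(t)}\,\mathrm{poly}(\ell/\epsilon),\ e^{O(\ell/\epsilon)}\right\}.\tag{1}$$

The first bound is due to Alhambra and Cirac [2], who expected much less to suffice after thermalization. The second holds for any state [3,4]. Recent sharp bounds for the full evolution remain exponential in $t$ [5]. Thermal states have compact descriptions as operators or mixtures [6,7]. Numerical schemes exploit this by trading entanglement for mixture [8,9]. Wille *et al.* [10] instead fit a pure MPS to $\ell$-spin windows, with $\chi\sim2^\ell$ chosen by counting parameters.

In this work we find the optimal exponent. A window of an MPS has rank at most $\chi^2$, which suggests that $\ln\chi$ must be at least half the window entropy. We show that this bound is attained, both for thermal states and at every time in the critical quench of Ref. [1]. For that quench we also replace the exponential dependence on $1/\epsilon$ in Eq. (1) by a time-independent polynomial, and we find the optimal exponent for purified MPS. These are theorems about what an MPS can represent. They do not assert that singular value truncation finds the representation.

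Several ingredients come from earlier work. Averaging over shifted partitions is from Refs. [2–4]. Random MPS with open end legs were introduced for thermal states by Iwaki, Shimizu and Hotta [11], and our second-moment calculation is the standard one for random tensor networks [12]. Thermal pure states built from distant entangled pairs appear in Ref. [13]. The quasiparticle picture and the formula for the window entropy are from Refs. [14,15]. Dephasing widely separated pairs is the idea of Refs. [8,9].

Section II defines the cost. Section III treats steady states, and Sec. IV treats the critical quench. Section V discusses chaos, and Sec. VI concludes. Technical lemmas are proved in the appendices.

## II. Models and methods

### A. Models

We consider

$$H=-\sum_{x<y}J_{xy}\sigma^z_x\sigma^z_y-B\sum_x(\cos\theta\,\sigma^z_x+\sin\theta\,\sigma^x_x).\tag{2}$$

The long-range model of Ref. [1] has $\theta=\pi/2$ and $J_{xy}=J/(\mathcal N|x-y|^\alpha)$, with Kac factor $\mathcal N\ge1$. The slanted field model has nearest-neighbor couplings and general $\theta$. The *critical quench* has nearest-neighbor coupling $J$, $\theta=\pi/2$ and $B=J$, and starts with all spins along $x$. We write $\omega_t$ for its state on the infinite chain at time $t$.

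### B. Matrix product states and local reduced states

An MPS of bond dimension $\chi$ on $n$ spins is a unit vector on the spins and two end systems, with Schmidt rank at most $\chi$ across each of the $n+1$ cuts. The end systems are the open virtual legs of a piece of a longer MPS. In a *purified MPS*, each spin also carries an ancilla, which is traced out.

Let $\omega$ be a translation-invariant state with $\ell$-spin reduced state $\omega^{(\ell)}$. The *error* of a window is its trace distance $\frac12\|\cdot\|_1$ from $\omega^{(\ell)}$. We define $\chi_\ell(\omega,\epsilon)$ as the least $\chi$ such that, for every $n$, some MPS of bond dimension $\chi$ has error at most $\epsilon$ in every window. We define $D_\ell(\omega,\epsilon)$ in the same way for purified MPS. Such a state gives every correlation function $\langle\sigma^z_x\sigma^z_{x+r}\rangle$ with $r<\ell$ to within $2\epsilon$.

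Entropies are in nats, and $C,c$ denote positive constants. Let $r_\ell(\epsilon)$ be the least rank of a projector $\Pi$ with $\mathrm{Tr}\,\Pi\omega^{(\ell)}\ge1-\epsilon$.

**Lemma 1.** (a) $\chi_\ell(\omega,\epsilon)^2\ge r_\ell(\epsilon)$.

(b) Suppose an MPS of bond dimension $\chi_0$ on $L$ spins has average window error $\epsilon_0$. Put $m=\lceil\log_2\chi_0\rceil$ and $P=L+2m$. Then

$$\chi_\ell\left(\omega,\ \epsilon_0+\frac{\ell+2m}{P}\right)\le2P\chi_0.$$

The same statement holds for purified MPS and $D_\ell$.

*Proof.* (a) A window of an MPS has rank at most $\chi^2$, and its support projector has weight at least $1-\epsilon$ in $\omega^{(\ell)}$.

(b) Store each end system in $m$ extra spins. This gives a state on $P$ spins with bond dimension at most $2\chi_0$. Repeat it periodically, and superpose the $P$ translates with orthogonal labels in an end system. The spins then see the uniform mixture of translates. A given window runs once through each of the $L-\ell+1$ original windows, and fewer than $\ell+2m$ translates remain. Convexity of the trace distance gives the error bound. ∎

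## III. The cost of a steady state

Let $\omega$ have block entropies $\mathcal S(m)$ and entropy density $s=\lim\mathcal S(m)/m$.

**Theorem 1.** Let $\omega$ be translation invariant and ergodic, and assume one of the following.

(i) Its mutual information is bounded: $\sup_m[2\mathcal S(m)-\mathcal S(2m)]<\infty$.

(ii) It is a limit of finite-chain Gibbs states at a fixed inverse temperature $\beta<\infty$. The Hamiltonians consist of uniformly bounded fields and two-spin Pauli terms with coefficients at most $j(r)$ in modulus at distance $r$, where $\sum_rj(r)<\infty$.

Then, for every $\epsilon\in(0,1)$,

$$\ln\chi_\ell(\omega,\epsilon)=\tfrac12s\ell+o(\ell),\qquad\ln D_\ell(\omega,\epsilon)=o(\ell).$$

Case (ii) covers the slanted field model, and the long-range model for every $\alpha>1$ at every positive temperature.

We use ergodicity only through the quantum Shannon–McMillan theorem [16], which states that

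$$\ln r_\ell(\kappa)=s\ell+o(\ell)\quad\text{for each }\kappa\in(0,1).\tag{3}$$

Equation (3) passes to finite mixtures of ergodic states with equal $s$. The theorem thus also covers the symmetric mixture of two ferromagnetic phases.

### A. Removing the ancillas

The following lemma converts a purified state into a pure one. Its price is essentially the square root of the rank of a window.

**Lemma 2.** Let $\Psi$ be a unit vector on $A_1E_1\cdots A_ME_M$, where each $A_j$ is a block of $b$ spins and $E_j$ is an ancilla. Suppose that its Schmidt rank is at most $D$ across each cut between blocks, and that every window has error at most $\kappa<1$. Put

$$R=\left\lceil(M+1)\sqrt{r_\ell(\kappa)}/\kappa\right\rceil.$$

Then some MPS on the $Mb$ spins has bond dimension at most $2^bDR$ and average window error at most $8\sqrt\kappa$.

*Proof.* Take tensors $g_j\in\mathbb C^R\otimes E_j\otimes\mathbb C^R$ with independent standard complex Gaussian entries. Join them into a chain, contract the $E_j$ legs with $\Psi$, and multiply by $R^{-(M+1)/2}$. The resulting vector has two open legs and the stated bond dimension.

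Fix a window $W$. Let $\sigma$ be the unnormalized reduced state of this vector on $W$, and let $\rho$ be that of $\Psi$. Then $\mathbb E\sigma=\rho$.

Choose $\Pi$ of rank $r_\ell(\kappa)$ as in its definition, so that $\mathrm{Tr}(1-\Pi)\rho\le2\kappa$. The second moment of each $g_jg_j^\dagger$ is the identity plus the swap. Expanding over the set $X$ of tensors that contribute a swap gives

$$\mathbb E\,\mathrm{Tr}(\Pi\sigma\Pi)^2=\sum_{X\subseteq\{1,\dots,M\}}R^{-|\partial X|}\,\mathrm{Tr}\,\tau_X^2 .$$

Here $\tau_X$ is the reduced state of $\Pi\Psi$ on $W$ and the ancillas in $X$. The set $\partial X$ consists of those bonds, among all $M+1$ including the open legs, that touch exactly one tensor of $X$.

The empty set contributes $\mathrm{Tr}(\Pi\rho\Pi)^2$. The other sets correspond bijectively to nonempty even sets of bonds, and $\mathrm{Tr}\,\tau_X^2\le1$. Hence

$$\mathbb E\|\Pi(\sigma-\rho)\Pi\|_2^2\le\cosh\frac{M+1}R-1\le\frac{(M+1)^2}{R^2}.$$

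By the choice of $R$, this gives $\mathbb E\|\Pi(\sigma-\rho)\Pi\|_1\le\kappa$.

Every $\sigma\ge0$ obeys $\|\sigma-\Pi\sigma\Pi\|_1\le2[\mathrm{Tr}\,\sigma\;\mathrm{Tr}(1-\Pi)\sigma]^{1/2}$. Applying this to $\sigma$ and $\rho$, with Cauchy–Schwarz, yields

$$\mathbb E\|\sigma-\rho\|_1\le4\sqrt{2\kappa}+\kappa.$$

Some realization satisfies this bound on average over windows. After normalization, the trace distance from $\rho$ is at most $\|\sigma-\rho\|_1$. Adding the error $\kappa$ of $\rho$ gives at most $8\sqrt\kappa$. ∎

### B. The half-entropy law

Appendix A supplies the purification.

**Lemma 3.** Assume (i) or (ii), and fix $M$ and $\kappa$. For large $b$, the state of $Mb$ consecutive spins is within $\kappa$ of a state with a purification as in Lemma 2, where $D\le2^be^{o(b)}$.

*Proof of Theorem 1.* The lower bound follows from Lemma 1(a) and Eq. (3).

For the upper bound, take $\kappa=(\epsilon/16)^2$ and a small $\delta>0$. Put $b=\lfloor\delta\ell\rfloor$ and $M=\lceil7/(\epsilon\delta)\rceil$. Lemmas 2 and 3 give an MPS on $L=Mb$ spins with average error at most $\epsilon/2$ and

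$$\chi_0\le4^{\delta\ell}e^{s\ell/2+o(\ell)}.$$

For small $\delta$ and large $\ell$ we have $m\le\ell$, so Lemma 1(b) adds an error of at most $3\ell/L\le\epsilon/2$. Now let $\ell\to\infty$ and then $\delta\to0$.

For $D_\ell$, omit Lemma 2 and attach $E_j$ to the last spin of $A_j$. The bond dimension is then at most $2^bD\le4^{\delta\ell}e^{o(\ell)}$. ∎

## IV. The cost of the critical quench at all times

Let $\eta(\nu)$ be the entropy of the distribution $(1\pm\nu)/2$. In the quasiparticle picture, a pair with momentum $q$ carries entropy $\eta(\sin q)$ and has separation $d(q)=4Jt\cos q$. Define

$$F(\ell,t)=\frac1\pi\int_0^{\pi/2}\eta(\sin q)\,\min\{\ell,d(q)\}\,dq,$$

$$F_{\rm mix}(\ell,t)=\frac1\pi\int_0^{\pi/2}\eta(\sin q)\,d(q)\,\mathbf 1[d(q)\le\ell]\,dq.$$

**Theorem 2.** Fix $\epsilon\in(0,1)$. As $\ell\to\infty$, uniformly in $t\ge0$:

(a) $\ln\chi_\ell(\omega_t,\epsilon)=F(\ell,t)+o(\ell)$.

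(b) $F_{\rm mix}(\ell,t)-C\epsilon^{1/3}\ell-o(\ell)\le\ln D_\ell(\omega_t,\epsilon)\le F_{\rm mix}(\ell,t)+o(\ell)$.

Moreover, for all $\ell\ge1$, $t\ge0$ and $\epsilon\le1/2$:

(c) $\chi_\ell(\omega_t,\epsilon)\le e^{C\ell^2}\epsilon^{-C}$.

The constant $C$ is absolute.

The integrals $\int_0^1\eta(\nu)\,d\nu=\frac12$ and $\int_0^{\pi/2}\eta(\sin q)\,dq=\pi(\ln2-\frac12)$ give three consequences.

First, for $4Jt\le\ell$ both exponents equal $2Jt/\pi$. A faithful microstate must reproduce windows of length $4Jt$, so it costs at least $e^{2Jt/\pi-o(t)}$. The factor $e^{2/\pi}\approx1.89$ per unit of $Jt$ is close to the doubling observed in Ref. [1].

Second, at later times $F$ increases only to $(\ln2-\frac12)\ell\approx0.193\,\ell$.

Third, for $4Jt>\ell$ put $\nu_*=\sqrt{1-(\ell/4Jt)^2}$. Since $\eta$ is decreasing,

$$F_{\rm mix}=\frac{4Jt}\pi\int_{\nu_*}^1\eta(\nu)\,d\nu\le\frac{\ell}{2\pi}\,\frac{1-\nu_*}{\sqrt{1-\nu_*^2}}.$$

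So $F_{\rm mix}$ peaks at $t=\ell/4J$, with height $\ell/2\pi\approx0.159\,\ell$, and then decays to zero.

### A. Covariance matrix and window entropy

Define Majorana operators $\gamma_{2x-1}=(\prod_{y<x}\sigma^x_y)\sigma^z_x$ and $\gamma_{2x}=(\prod_{y<x}\sigma^x_y)\sigma^y_x$. Then $H=-J\sum_ji\gamma_j\gamma_{j+1}$. The state is Gaussian, with covariance $\Gamma_{jk}=\frac i2\langle[\gamma_j,\gamma_k]\rangle$. The state of a window is fixed by the corresponding block of $\Gamma$.

Put $\Lambda=2\ell$ and $T=8Jt$. Let $S$ be the shift $(Sv)_j=v_{j+1}$. We identify translation-invariant matrices with their Fourier symbols, so $S=e^{iq}$. Set

$$h=\sin q,\qquad\Sigma=\mathrm{diag}\big((-1)^{j+1}\big),\qquad G=\Sigma\cos q.$$

The matrix $\Sigma$ anticommutes with $S$, so $G$ anticommutes with $h$. The polarized state pairs the Majoranas $(2x-1,2x)$ and has covariance $ih+G$. The other dimer pattern has covariance $ih-G$. The Heisenberg equation gives $\gamma(t)=e^{-iTh/2}\gamma$, and hence

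$$\Gamma(t)=ih+e^{-iTh}G.\tag{4}$$

We need two facts about Gaussian states. Theorem 1 of Ref. [17] states that

$$\|\rho-\rho'\|_1\le\tfrac12\|\Gamma-\Gamma'\|_1.\tag{5}$$

Next, a pure state has $\Gamma^2=-1$. A set of modes $X$, with coordinate projector $P_X$, therefore has entropy

$$\mathcal S_X=\tfrac12\mathrm{Tr}f(A^\dagger A),\qquad A=P_{X^c}\Gamma P_X,\qquad f(y)=\eta(\sqrt{1-y}).\tag{6}$$

We first reduce parts (a) and (b) to $T\le\Lambda^{7/4}$. The entries of $e^{-iTh}G$ at distance $r$ have modulus $|rJ_r(T)|/T$, where $J_r$ is a Bessel function. Van der Corput's estimate gives

$$|J_r(T)|\le CT^{-1/2}\qquad(|r|\le T/2).\tag{7}$$

The block of $e^{-iTh}G$ on a window thus has trace norm $O(\Lambda^{5/2}T^{-3/2})$. This is $O(\Lambda^{-1/8})$ for $T\ge\Lambda^{7/4}$. By Eq. (5), the windows at all these times are within $o(1)$ of each other, and their entropies differ by $o(\ell)$. The ratios $F/\ell$ and $F_{\rm mix}/\ell$ depend only on $t/\ell$ and converge as $t/\ell\to\infty$. We may therefore assume $T\le\Lambda^{7/4}$ in Secs. IV B and IV C.

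Apply Eq. (6) to a window. The term $ih$ contributes rank at most two to $A$, and $\Sigma$ does not affect singular values. Lemma 5 of Appendix B, with $\Theta=T\sin q$, then gives

$$\mathcal S(\ell,t)=2F(\ell,t)+o(\ell)\tag{8}$$

uniformly in $t$. This is the formula of Fagotti and Calabrese [15], in the uniform form that we need.

### B. Lower bounds

By Lemma 4 of Appendix B, all but $o(1)$ of the weight of a window lies in eigenvalues at most $e^{-\mathcal S+o(\ell)}$. Hence $r_\ell(\epsilon)\ge e^{\mathcal S-o(\ell)}$. Lemma 1(a) and Eq. (8) prove the lower bound in (a).

For (b), consider a purified MPS of bond dimension $D$ and window error at most $\epsilon$. Put $M=\lceil\epsilon^{-2/3}\rceil$, $a=\lfloor\ell/M\rfloor$ and $m=(M-1)a$. By the Fannes–Audenaert inequality [18], its entropies on intervals of at most $\ell$ spins differ from the true ones by at most $\Delta=(\epsilon\ell+1)\ln2$.

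We bound the entropy $\mathcal S'$ of $pm$ consecutive spins in two ways, suppressing $t$. Adjacent intervals have mutual information at most $2\ln D$, so

$$\mathcal S'\ge p[\mathcal S(m)-\Delta]-2(p-1)\ln D.$$

Next, add $a$ spins at a time and condition only on the preceding $m$ spins. Strong subadditivity gives

$$\mathcal S'\le\mathcal S(m)+\Delta+(p-1)(M-1)[\mathcal S(m+a)-\mathcal S(m)+2\Delta].$$

Letting $p\to\infty$ yields

$$2\ln D\ge M\mathcal S(m)-(M-1)\mathcal S(m+a)-2M\Delta.$$

For every $d\ge0$,

$$M\min\{m,d\}-(M-1)\min\{m+a,d\}\ge d\,\mathbf 1[d\le m].$$

Equation (8) therefore gives $\ln D\ge F_{\rm mix}(m,t)-M\Delta-o(\ell)$.

On the set where $m<d(q)\le\ell$, the value of $\cos q$ ranges over an interval of length $O(1/M)$. This set has measure $O(M^{-1/2})$. So $F_{\rm mix}(\ell,t)-F_{\rm mix}(m,t)=O(\epsilon^{1/3}\ell)$, which proves the lower bound in (b).

### C. Upper bounds

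A window cannot resolve the separation of a pair that is longer than the window. For (a) we stop such pairs just beyond that length. For (b) we replace their entanglement by local entanglement with ancillas.

Fix $0<\delta\le1/20$. We call a quantity *negligible* if it decays faster than every power of $\Lambda$.

*Modified dynamics.* Put $v(q)=T\cos q/\Lambda$. We choose a phase $\Theta(q)$ and an angle $\vartheta(q)$. If $T\le(1+4\delta)\Lambda$, take $\Theta=T\sin q$ and $\vartheta=0$.

Otherwise, fix a smooth odd function $\zeta$ such that:

- $\zeta(v)=v$ for $|v|\le1+2\delta$;
- $0\le\zeta(v)\le\min\{v,1+3\delta\}$ for $v\ge0$;
- $\zeta$ is constant for $v\ge1+3\delta$.

For (a), take $\zeta$ nondecreasing. For (b), take the constant to be zero. Let

$$\Theta(q)=\Lambda\int_0^q\zeta(v(q'))\,dq'+\lambda\,g(\sin q).$$

The slow set $\{|v|\le1+2\delta\}$ consists of two arcs around $\pm\pi/2$. On them $|\sin q|\ge c_\delta>0$, and the first term differs from $T\sin q$ by opposite constants. Let $g$ be a fixed smooth odd function equal to 1 on $[c_\delta,1]$. Choose $|\lambda|\le\pi$ so that $\Theta\equiv T\sin q\pmod{2\pi}$ on the slow set. Note that $\Theta'=\Lambda\zeta(v)+O(1)$.

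Fix a smooth even cutoff $u(v)\in[0,1]$ that vanishes for $|v|\le1+\delta$ and equals 1 for $|v|\ge1+2\delta$. Take $\vartheta=0$ for (a), and $\vartheta=\frac\pi4u(v)$ for (b).

In all cases $\Theta$ is an odd function of $\sin q$, and $\vartheta$ is an even one. Since $h$ is imaginary and antisymmetric,

$$\Omega(h)=\begin{pmatrix}e^{-i\Theta/2}&0\\0&1\end{pmatrix}\begin{pmatrix}\cos\vartheta&\sin\vartheta\\-\sin\vartheta&\cos\vartheta\end{pmatrix}$$

is a real orthogonal matrix on the system and one ancilla chain. It maps $(ih+G)\oplus(ih-G)$ to the pure covariance

$$\tilde\Gamma=ih\otimes1+\begin{pmatrix}\cos2\vartheta\;e^{-i\Theta}&-\sin2\vartheta\;e^{-i\Theta/2}\\-\sin2\vartheta\;e^{-i\Theta/2}&-\cos2\vartheta\end{pmatrix}G.\tag{9}$$

For (a) the ancilla decouples, and we discard it.

Put $\mu=\Lambda^{3/4}$. Since $T\le\Lambda\mu$, the chain rule bounds the $k$th derivative of each cutoff by $C_k\mu^k$, and $|\Theta^{(k+1)}|$ by $C_k\Lambda\mu^k$. The constants may depend on $\delta$. Lemma 6 of Appendix B therefore applies.

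*Windows.* If $T\le(1+4\delta)\Lambda$, the system block of Eq. (9) equals $\Gamma(t)$. Otherwise it differs from $\Gamma(t)$ by

$$u\,(e^{-i\Theta}-e^{-iT\sin q})G\quad\text{for (a)},\qquad(\cos2\vartheta-1)e^{-iT\sin q}G\quad\text{for (b)}.$$

On the support of each amplitude, the derivative of the phase has modulus at least $(1+\delta)\Lambda-O(1)$. A window involves only Fourier coefficients with $|r|\le\Lambda$. These are negligible by Lemma 6, so Eq. (5) makes the window error negligible.

*A finite chain.* Take $L=\lceil7/\epsilon\rceil\ell$ spins, with a buffer of $4\ell$ spins on each side. The buffers serve as end systems. Let $N$ be the total number of spins, and let $h_N$ be the restriction of $h$ to this chain. Apply $\Omega(h_N)$ to the two dimer states, pairing the two leftover end Majoranas of the ancilla with each other. The result $\tilde\Gamma_N$ is a pure covariance.

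We have $|\Theta'|/2\le0.6\Lambda+O(1)$. By Lemma 6, the Fourier coefficients of $\Omega(\sin q)$ with $|r|>\Lambda$ have a negligible sum. They bound the Chebyshev coefficients of $\Omega$ on $[-1,1]$. So one polynomial of degree $\Lambda$ approximates both $\Omega(h)$ and $\Omega(h_N)$ with negligible error in operator norm.

Both $h$ and $h_N$ couple only neighbors. Up to negligible errors, $\tilde\Gamma_N$ and $\tilde\Gamma$ therefore agree at distance more than $\Lambda+1$ from the ends. They also have bandwidth $2\Lambda+1$, apart from a rank-two term from the end pair. It follows that the central windows remain accurate. Across each of the $L+1$ central cuts, the off-diagonal blocks of $\tilde\Gamma_N$ and $\tilde\Gamma$ differ by $O(1)$ in Hilbert–Schmidt norm.

*Entanglement.* For (a), Eq. (6) and Lemma 5 show that each central cut has entropy

$$\frac12\int_{-\pi}^{\pi}\frac{dq}{2\pi}f(\cos^2q)\max\{\Theta',0\}+o(\ell)=\frac14\int_{-\pi}^{\pi}\frac{dq}{2\pi}\eta(|\sin q|)\,|\Theta'|+o(\ell).\tag{10}$$

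Here we used $\Theta'(\pi-q)=-\Theta'(q)$. Since $|\Theta'|\le\min\{T|\cos q|,(1+4\delta)\Lambda\}+O(1)$, this is at most $F+O(\delta\ell)+o(\ell)$.

For (b), replace the $2\times2$ matrix in Eq. (9) by $\mathrm{diag}(e^{-i\Theta},0)$. A symbol $b$ has an off-diagonal block with squared Hilbert–Schmidt norm at most

$$\sum_r|r|\,|b_r|^2\le\|b\|_2\|b'\|_2 .$$

Each discarded symbol has derivative $O(\mu)$ outside the set $\{1\le|v|\le1+4\delta\}$, and $O(\Lambda)$ on it. This set has measure $O(\sqrt\delta)$. The replacement therefore has squared norm $O(\delta^{1/4}\Lambda)+o(\Lambda)$.

By Lemma 5(ii), Eq. (10) holds up to $\xi(\delta)\ell$, where $\xi(\delta)\to0$ as $\delta\to0$ at fixed $\epsilon$. In this case $|\Theta'|\le T|\cos q|\,\mathbf 1[|v|\le1+4\delta]+O(1)$. So the right side of Eq. (10) is at most $F_{\rm mix}+O(\sqrt\delta\,\ell)+o(\ell)$.

*Truncation.* By Lemma 4, keeping $e^{\mathcal S+o(\ell)}$ Schmidt values at a cut of entropy $\mathcal S$ discards negligible weight. Verstraete and Cirac [19, Lemma 1] show that some MPS with these bond dimensions has squared norm error at most twice the sum of the discarded weights.

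For (b), we order the Jordan–Wigner string with all system modes first, so that tracing out the ancilla spins leaves the correct state. This differs from the site-by-site ordering by the sign $(-1)^{\sum_{x<y}n^{\rm anc}_xn_y}$, where the $n$'s are occupation numbers. The sign has operator Schmidt rank two across every cut, so it costs a factor of two.

Finally apply Lemma 1(b). For small $\delta$ it adds an error of at most $3\ell/L<\epsilon/2$. Letting $\ell\to\infty$ and then $\delta\to0$ proves (a) and (b). ∎

### D. Polynomial dependence on the precision

We now prove (c). Let $C_1$ be a large constant. If $T\le C_1\Lambda^2$, the claim follows from the first bound in Eq. (1), which is Result 2 of Ref. [2] applied to the product state.

If $T>C_1\Lambda^2$, Eq. (7) gives $\sum_{|r|\le\Lambda}|J_r(T)|\le1$. In the expansion $e^{-iTh}=\sum_rJ_r(T)S^{-r}$, terms with $|r|>\Lambda$ do not affect a window. Since $J_{-r}=(-1)^rJ_r$, every window agrees exactly with a convex combination of the matrices

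$$\Gamma_{r,\pm}=ih\pm\tfrac12\big(S^{-r}+(-1)^rS^r\big)G,\qquad0\le r\le\Lambda.$$

Any unused weight is divided equally between $\Gamma_{0,+}$ and $\Gamma_{0,-}$.

Each $\Gamma_{r,\pm}$ has a short-range purification. The covariance

$$ih\otimes1\pm\begin{pmatrix}0&S^{-r}G\\GS^r&0\end{pmatrix}$$

is pure and has bandwidth $r+1$. Rotating its two chains into each other by $\pi/4$ makes the first diagonal block equal to $\Gamma_{r,\pm}$.

Take the direct sum of these purifications. Apply an on-site orthogonal matrix whose first row contains the square roots of the convex weights, placed on the first chains. We obtain a pure covariance on $O(\Lambda)$ chains, with bandwidth $\Lambda+1$, whose first chain has exactly the required windows.

For any interval, the matrix $A$ of Eq. (6) now has rank $O(\Lambda^2)$. The state of the interval thus has rank $2^{O(\Lambda^2)}$. Restrict to $L=\lceil C\ell^2/\epsilon^2\rceil$ sites, purify into the last ancilla, and reorder the modes as in Sec. IV C.

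Lemma 2 applies with $b=1$, $M=L$, $D=2^{O(\ell^2)}$, $\kappa=(\epsilon/16)^2$ and $r_\ell\le2^\ell$. It gives $\chi_0\le2^{O(\ell^2)}L/\epsilon^2$. Lemma 1(b) then adds an error of at most $\epsilon/2$ and a factor $O(L)$, which proves (c). ∎

## V. Discussion: the role of chaos

Reference [1] observed that truncation harms two-spin observables less in chaotic chains. Theorem 1 shows that the ordering reverses for large windows of a pure MPS. At a given energy density, the Gibbs state has the largest entropy density. Among the steady states covered by the theorem, a thermal one is therefore the most expensive. The extreme case is infinite temperature, with $\chi_\ell=2^{\ell/2+o(\ell)}$.

With ancillas, all these steady states cost only $e^{o(\ell)}$. The difficulty then lies at intermediate times. For the critical quench, Theorem 2(b) shows that no purification scheme avoids it. At small error, the best one lowers the worst-case exponent only from about $0.193\,\ell$ to about $0.159\,\ell$.

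## VI. Summary and outlook

For the critical Ising quench at all times, and for thermal states with summable interactions, the logarithm of the optimal pure-state bond dimension is half the window entropy, to leading order. In the critical quench, the late-time loss of the correlation length seen in Ref. [1] is therefore not a limitation of MPS themselves. Any fixed range of the correlation function is available at every time, at a cost polynomial in the precision.

The results have limits. The exact exponents are asymptotic in $\ell$. Theorem 1 applies to a nonintegrable quench only if the state relaxes locally to one satisfying its hypotheses, which we have not proved. It gives no time-stepping algorithm and no critical exponents. A natural next question is whether a local variational method such as that of Ref. [10] can operate at the optimal bond dimension.

## Appendix A: Purifications of steady states

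We prove Lemma 3.

*Case (i).* Put $E(m)=\mathcal S(m)-sm$. By strong subadditivity the increments of $\mathcal S$ decrease to $s$, so $E$ is nondecreasing. The hypothesis reads $E(m)\le\frac12I_0+\frac12E(2m)$ for some constant $I_0$. Iterating gives $E\le I_0$, so $E$ converges. For consecutive blocks of $b$ spins,

$$I(A_1\cdots A_{j-1}:A_{j+1}\mid A_j)\le E(2b)-E(b)\longrightarrow0.$$

The Fawzi–Renner theorem [20] gives a channel $A_j\to A_jA_{j+1}$ that extends the state of the first $j$ blocks, with trace-distance error at most the square root of this conditional mutual information. Composing $M-1$ such channels gives total error $o(1)$.

Purify $A_1$ into $E_1$, and put the Stinespring ancilla of the $j$th channel into $E_j$. After step $j$, only $A_{j+1}$ lies to the right of the $j$th cut, and all later steps act to the right of that cut. Hence $D\le2^b$.

*Case (ii).* We slice imaginary time, as in Refs. [21,22]. Choose a finite-chain Gibbs state that is within $\kappa/2$ of $\omega$ on the segment. Treat all spins outside the segment as one further block. Write $H=H_0+V$, where $V$ contains the terms that couple different blocks. The sum $w$ of their absolute coefficients satisfies

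$$w\le CM\sum_r\min\{r,b\}\,j(r)=o(b).$$

Let $g_0$ bound the total strength of the terms acting on one spin. Each commutator with a term of $H_0$ enlarges a support by at most one spin. So $\|\mathrm{ad}_{H_0}^k\sigma\|\le(2g_0)^kk!$ for a single-spin Pauli operator $\sigma$. For $0\le\tau\le1/(4g_0)$, the operator $e^{-\tau H_0}\sigma e^{\tau H_0}$ thus has norm at most 2, and it is supported in one block.

The Dyson series now writes $e^{-\tau H}e^{\tau H_0}$ as a weighted integral of contractions that are products over blocks. The total weight is at most $e^{4w\tau}$.

Choose an integer $p$ with $\tau=\beta/2p\le1/(4g_0)$. Then $e^{-\beta H/2}$ is an integral, of total weight at most $e^{2\beta w}$, of block products

$$O_1e^{-\tau H_0}\cdots O_pe^{-\tau H_0},\qquad\|O_i\|\le1.$$

By Hölder's inequality, each has Hilbert–Schmidt norm at most $(\mathrm{Tr}\,e^{-\beta H_0})^{1/2}$. Also $Z=\mathrm{Tr}\,e^{-\beta H}\ge e^{-\beta w}\,\mathrm{Tr}\,e^{-\beta H_0}$.

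The canonical purification $e^{-\beta H/2}/\sqrt Z$ is therefore an average of block-product vectors of norm at most $e^{5\beta w/2}$. The mean of $D$ independent samples has mean squared error at most $e^{5\beta w}/D$. So $D=\lceil16e^{5\beta w}/\kappa^2\rceil=e^{o(b)}$ product vectors suffice for error $\kappa/2$ after normalization. Absorb the outside block and its copy into $E_M$. ∎

## Appendix B: Estimates for Gaussian states

**Lemma 4.** Let $\rho$ be a Gaussian state on at most $N$ modes, with entropy $\mathcal S$. Its eigenvalues outside $[e^{-\mathcal S-N^{2/3}},e^{-\mathcal S+N^{2/3}}]$ have total weight at most $2e^{-cN^{1/3}}$.

*Proof.* The spectrum is a product of distributions $(p_j,1-p_j)$. The function $\ln\mathrm{Tr}\rho^{1-z}$ vanishes at $z=0$ and has slope $\mathcal S$ there. For $|z|\le\frac12$, mode $j$ contributes at most $x_j^2e^{-x_j/2}\le C$ to its second derivative, where $x_j=|\ln[p_j/(1-p_j)]|$. Hence $\ln\mathrm{Tr}\rho^{1-z}\le z\mathcal S+CNz^2$. Apply Chernoff's bound with $z=\pm cN^{-1/3}$. ∎

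**Lemma 5.** Let $f$ be continuous on $[0,1]$, with $f(0)=0$.

(i) Let $\Theta$ be smooth, real and periodic, with $|\Theta''|\le C\Lambda^{7/4}$. Let $I$ be an interval of length $O(\Lambda)$, and let $I'$ be an interval or the complement of one. For $A=P_{I'}e^{-i\Theta}\cos q\,P_I$, uniformly in these choices,

$$\mathrm{Tr}f(A^\dagger A)=\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,f(\cos^2q)\,\big|\{j\in I:j+\Theta'(q)\in I'\}\big|+o(\Lambda).$$

(ii) Let $A,A'$ be contractions on a domain of dimension $O(\Lambda)$. Then $\Lambda^{-1}|\mathrm{Tr}f(A^\dagger A)-\mathrm{Tr}f(A'^\dagger A')|\to0$ uniformly as $\Lambda^{-1}\|A-A'\|_2^2\to0$.

*Proof.* All ranks are $O(\Lambda)$, so by Weierstrass approximation it suffices to take $f(y)=y^k$. For (ii), the difference of traces is then $O(k\sqrt\Lambda\,\|A-A'\|_2)$.

For (i), let $w$ be a tent function of half-width $\sigma=\lceil\Lambda^{7/8}\rceil$, normalized in $\ell^2$. Put $\varphi_{y,p}(j)=w(j-y)e^{ipj}$. These wave packets resolve the identity:

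$$\sum_y\int_{-\pi}^\pi\frac{dp}{2\pi}\,|\varphi_{y,p}\rangle\langle\varphi_{y,p}|=1.$$

They satisfy $\|(e^{iq}-e^{ip})\varphi_{y,p}\|\le C/\sigma$. Hence $\|(a(q)-a(p))\varphi_{y,p}\|\le C\|a'\|_\infty/\sigma$ for every smooth periodic $a$.

If $X$ is the position operator, then $e^{i\Theta}Xe^{-i\Theta}=X+\Theta'(q)$, and

$$\|(X+\Theta'(q)-y-\Theta'(p))\varphi_{y,p}\|\le\sigma+C\Lambda^{7/4}/\sigma=O(\sigma).$$

The operator $e^{i\Theta}P_{I'}e^{-i\Theta}$ is a spectral projector of $X+\Theta'(q)$. Suppose that $y$ and $y+\Theta'(p)$ are at least $\Lambda^{15/16}$ from the endpoints of $I$ and $I'$, respectively. Chebyshev's inequality then gives

$$A^\dagger A\,\varphi_{y,p}=\cos^2p\;\mathbf 1[y\in I]\,\mathbf 1[y+\Theta'(p)\in I']\,\varphi_{y,p}+O(\Lambda^{-1/16}).$$

For each $p$, only $O(\Lambda^{15/16})$ values of $y$ are exceptional. Packets supported outside $I$ contribute zero. Evaluating $\mathrm{Tr}(A^\dagger A)^k$ in the wave packets proves (i). ∎

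**Lemma 6.** Let $a$ and $\Phi$ be smooth and periodic, with $\Phi$ real. Suppose that $|a^{(k)}|\le C_k\mu^k$ for $k\ge0$ and $|\Phi^{(k+1)}|\le C_k\Lambda\mu^k$ for $k\ge1$. If $|\Phi'+r|\ge d\ge\delta\Lambda/2$ on the support of $a$, then the $r$th Fourier coefficient of $ae^{-i\Phi}$ is $O((\mu/d)^k)$ for every $k$.

*Proof.* Since $d\ge\delta\Lambda/2$, the $j$th derivative of $(\Phi'+r)^{-1}$ is $O(\mu^j/d)$ on the support of $a$. Each integration by parts in $\int ae^{-i(\Phi+rq)}dq$ therefore gains a factor $O(\mu/d)$. ∎
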